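\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A short proof of the trace formula for data augmentation operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The spectral gap of a trace-class data augmentation operator can be recovered from the power sums of its eigenvalues. The Monte Carlo method of Qin, Hobert and Khare for estimating these sums rests on the following theorem: the operator is trace-class exactly when its transition density is integrable along the diagonal, and the $k$th power sum is then the diagonal integral of the $k$-step density. We give a short proof of this theorem in full generality. The operator is written as the second moment of a random likelihood ratio, and its trace is computed in a basis for which Parseval's identity holds for every integrable function. One line then yields both directions of the criterion, and one more yields all the power sums. The same representation gives a quick proof, with an explicit bound, of the finite variance theorem for the Monte Carlo estimator.
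\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo algorithm explores an intractable probability density function (pdf) by running a chain that leaves this pdf invariant. For a reversible chain, the speed of exploration is governed by the spectrum of the Markov operator, $P$. When the chain comes from a data augmentation (DA) algorithm \citep{tanner1987}, $P$ is non-negative, and in a number of statistical models it is also \textit{trace-class}, meaning that it is compact and its eigenvalues $1 = \lambda_0 \geq \lambda_1 \geq \cdots$ have a finite sum. The power sums $s_k = \sum_i \lambda_i^k$ then determine the spectral gap $1-\lambda_1$, since $(s_k-1)^{1/k}$ decreases to~$\lambda_1$.

\citet{qin2019} turned this observation into an estimation method. Its foundation is their Theorem~2. Writing $p$ for the Markov transition density (Mtd) with respect to a measure~$\mu$, that theorem says that a DA operator is trace-class if and only if $\int p(u,u)\,\mu(du)$ is finite, in which case
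\[
s_k = \int p^{(k)}(u,u) \, \mu(du) \,, \quad k = 1,2,\dots .
\]
No topology or continuity is assumed. Both the formula and the criterion have found further use. \citet{davis2021} apply the method to the P\'olya-Gamma Gibbs sampler, and \citet{hamura2026} uses the ``only if'' direction to show that a standard sampler for Student-$t$ regression is not trace-class. Our purpose is to give a simpler proof of the theorem.

The existing arguments go through kernels on a product space. The sufficiency of the integral condition follows from the singular value decomposition of the joint pdf in \citet{buja1990}; see also \citet{khare2011}. The complete proof in \citet[Appendix~A]{qin2019} has three stages. The first expands a kernel in a tensor product basis. The second, for the converse, builds another kernel from a double series and shows that the two agree, first on rectangles and then on the product $\sigma$-field. The third realizes $P^k$ as a new DA operator, with a latent variable that depends on the parity of~$k$. One can abbreviate this by quoting the description of Hilbert-Schmidt operators by square integrable kernels \citep[see e.g.][Theorem~VI.23]{reed1980} together with the uniqueness of kernels, but the proofs of those results are in essence the first two stages. The general trace formulas of \citet{brislawn1988,brislawn1991} rely on maximal inequalities, and are stated for an averaged version of the kernel.

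We work in a single Hilbert space, $L^2(\pi_U)$, where $\pi_U$ is the target pdf. Let $\varphi_V$ be the ratio of the conditional pdf of the state, given the latent variable~$V$, to~$\pi_U$. For a suitable orthonormal basis $\{g_i\}$,
\[
\tr P = \sum_i \ip{Pg_i}{g_i} = \E \sum_i |\ip{\varphi_V}{g_i}|^2 = \E \|\varphi_V\|^2 = \int p(u,u) \, \mu(du) \,.
\]
For a random element of a Hilbert space, this is the familiar computation of the trace of a covariance operator \citep[see e.g.][]{carmeli2005}. The obstacle is that $\varphi_V$ is only known to be integrable, and showing that it is square integrable is the substance of the converse. We remove the obstacle by choosing a basis for which Parseval's identity holds on all of $L^1(\pi_U)$, with $+\infty$ allowed. The display is then valid for every DA operator, and the converse needs no separate argument. The power sums come from expanding the same $\varphi_V$ in eigenfunctions. Thus there is no tensor basis, no second kernel, and no DA representation of~$P^k$.

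The ingredients are classical, and we claim only their assembly into this proof. Extending Parseval's identity by combining a uniqueness theorem with the Riesz-Fischer theorem is a standard step for Fourier series \citep[see e.g.][]{zygmund1959}. The formula for the quadratic form of a DA operator goes back to \citet{liu1994}. The principle that a trace condition forces a random function into a Hilbert space appears, for reproducing kernel spaces, in \citet{driscoll1973} and \citet{lukic2001}.

Section~\ref{operators} fixes notation and lists the textbook facts that we use. The basis is constructed in Section~\ref{parseval}, and the theorem is stated and proved in Section~\ref{da}. Section~\ref{mc} treats the other theorem of \citet{qin2019}, which concerns the variance of their estimator. An example is given in Section~\ref{example}.

\section{Markov operators and traces} \label{operators}

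Let $(S_U,\mathcal{U},\mu)$ be a $\sigma$-finite measure space with $\mathcal{U}$ countably generated, and let $\pi_U$ be a pdf on it. For measurable functions $f$ and $g$, put
\[
\ip{f}{g} = \int_{S_U} f(u) \overline{g(u)} \, \pi_U(u) \, \mu(du)
\]
whenever the integrand is integrable or non-negative, and put $\|f\|^2 = \ip{f}{f} \in [0,\infty]$. The spaces $L^2(\pi_U) \subset L^1(\pi_U)$ are complex.

Let $p$ be an Mtd with invariant pdf $\pi_U$. Its iterates are $p^{(1)} = p$ and
\begin{equation} \label{iterate}
p^{(k)}(u,u'') = \int_{S_U} p^{(k-1)}(u,u') \, p(u',u'') \, \mu(du') \,, \quad k \geq 2 \,.
\end{equation}
For $f$ non-negative or in $L^2(\pi_U)$, write $P^0 f = f$ and $P^k f(u) = \int_{S_U} p^{(k)}(u,u') f(u') \, \mu(du')$. By Jensen's inequality, $P = P^1$ is a contraction on $L^2(\pi_U)$, and by Fubini's theorem $P^k$ is its $k$th power.

Suppose that $P$ is non-negative, that is, $\ip{Pf}{f} \geq 0$ on $L^2(\pi_U)$. We recall the basic facts about the trace \citep[Theorems~VI.16, VI.18 and~VI.21]{reed1980}. The quantity
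\[
\tr P = \sum_i \ip{Pg_i}{g_i} \in [0,\infty]
\]
is the same for every orthonormal basis $\{g_i\}$, and $P$ is trace-class precisely when it is finite. In that case, let $\{\lambda_i\}_{i=0}^{\kappa}$, $0 \leq \kappa \leq \infty$, be the positive eigenvalues repeated according to multiplicity, and let $\{f_i\}_{i=0}^{\kappa}$ be corresponding orthonormal eigenfunctions. Then $\tr P = \sum_{i=0}^{\kappa} \lambda_i$, and
\begin{equation} \label{spectral}
\ip{P^j f}{f} = \sum_{i=0}^{\kappa} \lambda_i^j \, |\ip{f}{f_i}|^2 \,, \quad f \in L^2(\pi_U), \; j \geq 1 \,.
\end{equation}

From measure theory we need the theorems of Tonelli and Fubini, and the uniqueness theorem for densities \citep[Theorem~16.10]{billingsley1995}: if a class of sets contains the whole space, is closed under finite intersections and generates the $\sigma$-field, then an integrable function whose integral over each set of the class is zero vanishes almost everywhere.

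\section{Parseval's identity for integrable functions} \label{parseval}

An integrable function has well-defined coefficients with respect to any basis of bounded functions. We choose the basis so that these coefficients determine the function.

\begin{proposition} \label{basis}
There is a finite or countable orthonormal basis $\{g_i\}$ of $L^2(\pi_U)$, consisting of bounded functions, such that
\begin{equation} \label{extended}
\sum_i |\ip{f}{g_i}|^2 = \|f\|^2 \quad \text{for every } f \in L^1(\pi_U) \,,
\end{equation}
as an equality in $[0,\infty]$.
\end{proposition}

\begin{proof}
List $S_U$ and all finite intersections of the members of a countable generating family for~$\mathcal{U}$. Apply the Gram-Schmidt process to the indicators of these sets, skipping any that lies in the span of its predecessors, and call the result $\{g_i\}$. Each $g_i$ is a simple function, and each indicator is almost everywhere a finite linear combination of the $g_i$. By the uniqueness theorem, an $f \in L^1(\pi_U)$ whose coefficients $\ip{f}{g_i}$ all vanish is zero almost everywhere.

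In particular, $\{g_i\}$ is complete in $L^2(\pi_U)$, so \eqref{extended} holds when its right side is finite. If the left side is finite, then $h = \sum_i \ip{f}{g_i} g_i$ converges in $L^2(\pi_U)$, and all coefficients of $f-h$ vanish. Hence $f = h \in L^2(\pi_U)$, and the right side is finite too.
\end{proof}

Although we will not need this, the choice of basis matters. If $f \in L^1(\pi_U) \setminus L^2(\pi_U)$, the functional $g \mapsto \ip{g}{f}$ on bounded functions is discontinuous for the $L^2$ norm. Its null space is therefore dense in $L^2(\pi_U)$ and contains an orthonormal basis. For that basis, the two sides of \eqref{extended} are $0$ and~$\infty$.

\section{Data augmentation operators and their power sums} \label{da}

Let $(S_V,\mathcal{V},\nu)$ be another $\sigma$-finite measure space, and let $\pi_{U,V}$ be a pdf on $S_U \times S_V$ with marginals $\pi_U$ and~$\pi_V$. As in \citet{qin2019}, the conditional pdfs $\pi_{U|V} = \pi_{U,V}/\pi_V$ and $\pi_{V|U} = \pi_{U,V}/\pi_U$ are assumed to be defined almost everywhere. After deleting a null set from each of $S_U$ and $S_V$, which affects none of the integrals below, we may take both marginals to be positive and finite everywhere. The DA operator is the Markov operator $P$ whose Mtd is given, at every pair $(u,u')$, by
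\begin{equation} \label{mtd}
p(u,u') = \int_{S_V} \pi_{U|V}(u'|v) \, \pi_{V|U}(v|u) \, \nu(dv) \,.
\end{equation}
The following is Theorem~2 of \citet{qin2019}.

\begin{theorem} \label{main}
A necessary and sufficient condition for the DA operator $P$ to be trace-class is
\begin{equation} \label{criterion}
\int_{S_U} p(u,u) \, \mu(du) < \infty \,.
\end{equation}
Under this condition, for every integer $k \geq 1$,
\begin{equation} \label{formula}
s_k := \sum_{i=0}^{\kappa} \lambda_i^k = \int_{S_U} p^{(k)}(u,u) \, \mu(du) \,.
\end{equation}
\end{theorem}

\begin{proof}
Let $V$ have pdf $\pi_V$, and set
\[
\varphi_v(u) = \frac{\pi_{U|V}(u|v)}{\pi_U(u)} = \frac{\pi_{V|U}(v|u)}{\pi_V(v)} \,.
\]
Each $\varphi_v$ is a non-negative element of $L^1(\pi_U)$, and \eqref{mtd} reads
\begin{equation} \label{moment}
p(u,u') = \pi_U(u') \, \E \big[ \varphi_V(u) \varphi_V(u') \big] \,.
\end{equation}
Thus $\pi_U(u) p(u,u')$ is symmetric, so $\pi_U$ is invariant, and
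\begin{equation} \label{form}
\ip{Pf}{f} = \E \, |\ip{\varphi_V}{f}|^2 \geq 0 \,, \quad f \in L^2(\pi_U) \,,
\end{equation}
by Fubini's theorem, which applies because $\ip{P|f|}{|f|} < \infty$.

Take the basis of Proposition~\ref{basis}. By \eqref{form}, \eqref{extended}, \eqref{moment} and Tonelli's theorem,
\begin{equation} \label{trace}
\tr P = \E \sum_i |\ip{\varphi_V}{g_i}|^2 = \E \|\varphi_V\|^2 = \int_{S_U} p(u,u) \, \mu(du) \,,
\end{equation}
whether or not these quantities are finite. This proves the criterion, and \eqref{formula} for $k=1$.

Now assume \eqref{criterion}, so that $\varphi_V \in L^2(\pi_U)$ almost surely by \eqref{trace}, and let $k \geq 2$. Inserting \eqref{moment} for the last factor in \eqref{iterate} gives $p^{(k)}(u,u) = \pi_U(u) \, \E [ \varphi_V(u) \, (P^{k-1}\varphi_V)(u) ]$ for every~$u$. Hence, by Tonelli's theorem, \eqref{spectral} and \eqref{form},
\[
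\int_{S_U} p^{(k)}(u,u) \, \mu(du)
= \E \ip{P^{k-1}\varphi_V}{\varphi_V}
= \sum_{i=0}^{\kappa} \lambda_i^{k-1} \, \E \, |\ip{\varphi_V}{f_i}|^2
= \sum_{i=0}^{\kappa} \lambda_i^{k-1} \ip{Pf_i}{f_i}
= s_k \,. \qedhere
\]
\end{proof}

Two standing assumptions of \citet{qin2019}, that the chain is Harris ergodic and that $\mathcal{V}$ is countably generated, were not used.

\section{Moments of the Monte Carlo estimator} \label{mc}

The random function $\varphi_V$ also simplifies the analysis of the estimator of \citet{qin2019}, which we now recall. Let $r(v,dv')$ be a Markov transition function on $S_V$ that leaves $\pi_V$ invariant, and let $\omega$ be an almost everywhere positive pdf on~$S_V$. Draw $(U^*,V^*)$ from the pdf $\omega(v) \int_{S_V} \pi_{U|V}(u|v') \, r(v,dv')$, and put
\[
Z = \frac{\pi_{V|U}(V^*|U^*)}{\omega(V^*)} \,.
\]
By Tonelli's theorem, $\E Z = \int_{S_U} a(u,u) \, \mu(du)$, where
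\[
a(u,u') = \int_{S_V} \int_{S_V} \pi_{U|V}(u'|v') \, r(v,dv') \, \pi_{V|U}(v|u) \, \nu(dv) \,.
\]
When $r$ consists of $k-1$ steps of the DA chain on the latent space, $a = p^{(k)}$, and an average of independent copies of $Z$ estimates~$s_k$. Define
\[
M = \int_{S_V} \int_{S_U} \frac{\pi_{V|U}^3(v|u) \, \pi_{U|V}(u|v)}{\omega^2(v)} \, \mu(du) \, \nu(dv) \,.
\]
For trace-class $P$, Proposition~3 of \citet{qin2019} states that $\E Z$ is finite, and their Theorem~4 states that $Z$ has finite variance if $M < \infty$. Both are contained in the next result. Its Cauchy-Schwarz step is theirs, rewritten in terms of~$\varphi_V$.

\begin{theorem} \label{variance}
For every $r$ as above, $\E Z \leq \tr P \leq M^{1/3}$ and $\E Z^2 \leq (M \tr P)^{1/2} \leq M^{2/3}$.
\end{theorem}

\begin{proof}
Given $V$, draw $V'$ from $r(V,\cdot)$, and let $W = \pi_V(V)/\omega(V)$. Substituting the definition of $\varphi_v$ gives
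\[
\E Z = \E \ip{\varphi_V}{\varphi_{V'}} \,, \qquad
\E Z^2 = \E \ip{W\varphi_V^2}{\varphi_{V'}} \,, \qquad
M = \E \|W \varphi_V^2\|^2 \,.
\]
Since $V'$ has pdf $\pi_V$, \eqref{trace} shows that $\E\|\varphi_{V'}\|^2 = \E\|\varphi_V\|^2 = \tr P$. The Cauchy-Schwarz inequality now yields $\E Z \leq \tr P$ and $\E Z^2 \leq (M \tr P)^{1/2}$. Finally, when $r(v,\cdot)$ is the point mass at~$v$, we have $\E Z = \tr P$ and $\E Z^3 = M$, so $\tr P \leq M^{1/3}$ by Jensen's inequality.
\end{proof}

In particular, $M < \infty$ already implies that $P$ is trace-class, and the variance bound $M^{2/3}$ holds for all $k$ at once.

\section{An example} \label{example}

Let $S_U = S_V = \mathbb{R}/\mathbb{Z}$ with Lebesgue measure, and let $\pi_{U,V}(u,v) = h(u-v)$ for a positive pdf~$h$. Both marginals are uniform, $\varphi_v = h(\cdot - v)$, and $p(u,u) = \|h\|^2$. The trigonometric system diagonalizes~$P$, with eigenvalues $|\hat{h}(n)|^2$, $n \in \mathbb{Z}$, where the $\hat{h}(n)$ are the Fourier coefficients of~$h$. So \eqref{trace} becomes
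\[
\sum_{n \in \mathbb{Z}} |\hat{h}(n)|^2 = \|h\|^2 \,,
\]
which is the classical form of \eqref{extended}. For $h(u) = 1/(2\sqrt{u})$, $0 < u \leq 1$, the operator is compact by the Riemann-Lebesgue lemma, yet no $\varphi_v$ lies in $L^2(\pi_U)$. Even for a compact DA operator, then, $\varphi_V$ need not be a random element of the Hilbert space, and this is why Proposition~\ref{basis} is stated on $L^1(\pi_U)$.

\end{document}
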